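# Entanglement within the Superselection Sectors of Supersymmetric Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the unentangled energy eigenstates of supersymmetric quantum mechanics (SUSYQM) with $d$ bosonic and $d$ fermionic degrees of freedom, for every smooth superpotential. If the superpotential does not split into independent parts, every eigenstate with fermion number strictly between $0$ and $d$ is entangled, with one family of exceptions. In that family the superpotential is $c|z|^2+\mathrm{Re}\,G(z)$ with $G$ holomorphic, and the fermions occupy a power of the Kähler form. The entangled states obey the superselection rule, so they are physical without any odd observable. We also show that the Gibbs state is separable at all temperatures exactly when the superpotential is a sum of functions of one variable. For $d\ge2$ and a generic superpotential it is entangled at every temperature.

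PACS numbers: 03.65.-w, 03.65.Ud, 11.30.Pb

## I. Introduction

Among the simplest systems that display entanglement [1] is a two-level atom coupled to an oscillator, as in the Jaynes–Cummings model [2]. Cattaruzza, Gozzi and Pagani [3] observed that one-dimensional SUSYQM [4] extends this picture to a general potential: its energy eigenstates of indefinite fermion number are entangled. They also pointed out an obstacle. The fermion parity superselection rule [5] excludes these states unless observables odd in the fermionic variables are admitted, and all the remaining eigenstates are products. Later work computed the entanglement of these superpositions [6,7], again with one fermionic mode.

We show that the obstacle is peculiar to one dimension. With several modes, the interaction forces entanglement inside the superselection sectors, and every case in which it fails to do so can be listed. The list is the main result of this paper (Theorems 1 and 2). Its consequences for physical pure and thermal states are Theorems 3 and 4.

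## II. Supersymmetric Quantum Mechanics

The $d$-dimensional model goes back to Refs. [8,9]. Its Hilbert space is $L^2(\mathbb R^d)\otimes\mathcal F$, where $\mathcal F=\bigoplus_{p=0}^d\mathcal F_p$ is the Fock space of $d$ fermionic modes and $\mathcal F_p$ is the sector with $p$ fermions. Entanglement always refers to this tensor product. We have $[\psi_i,\psi_j^\dagger]_+=\delta_{ij}$ and $[\psi_i,\psi_j]_+=0$. For $v\in\mathbb R^d$ we put $\psi(v)=\sum_iv_i\psi_i$ and $\nu(v)=\psi^\dagger(v)\psi(v)$.

For a real $d\times d$ matrix $A$ let $\hat A=\sum_{ij}A_{ij}\psi_i^\dagger\psi_j$. Then $[\hat A,\hat B]=\widehat{[A,B]}$ and $\hat A^\dagger=\widehat{A^T}$.

The superpotential is a smooth real function $h$ on $\mathbb R^d$, with Hessian matrix $S(x)$. The supercharge $Q=\sum_j\psi_j^\dagger(\partial_j+\partial_jh)$ gives

$$H=[Q,Q^\dagger]_+=-\Delta+|\nabla h|^2+M(x),\qquad M(x)=2\hat S(x)-\Delta h(x).\tag{1}$$

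For $d=1$ this is the Hamiltonian of Ref. [3], with $W=-h'$. The operator $H=(Q+Q^\dagger)^2$ is essentially self-adjoint on smooth compactly supported functions [10], and it conserves the fermion number. Eigenstates are understood to be normalizable. They are smooth by elliptic regularity.

We call $h$ **reducible** if $h=h'(x')+h''(x'')$ for some nontrivial orthogonal splitting of $\mathbb R^d$. This happens exactly when the matrices $S(x)$ have a common nontrivial invariant subspace, since both conditions say that the mixed second derivatives vanish. Every $h$ is a sum of irreducible blocks. For $d\ge2$ an irreducible $h$ is not quadratic, because a constant Hessian can be diagonalized.

One family of superpotentials will play a special role. Let $d=2n$, and let $J$ be an orthogonal complex structure, that is, $J^T=-J$ and $J^2=-I$. It identifies $\mathbb R^d$ with $\mathbb C^n$. We call $h$ **exceptional** if, for some such $J$,

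$$h(z)=c|z|^2+\mathrm{Re}\,G(z),\qquad c\in\mathbb R,\quad G\ \text{entire}.\tag{2}$$

The pluriharmonic functions on $\mathbb C^n$ are the real parts of entire functions. Hence (2) is equivalent to the statement that $S(x)-2cI$ anticommutes with $J$ for all $x$. The case $c=0$ is Wess–Zumino quantum mechanics, which has four supercharges [11].

In an orthonormal basis $e_1,Je_1,\dots,e_n,Je_n$, define the Kähler form and the symplectic algebra by

$$\Omega=\sum_{j=1}^n\psi^\dagger(e_j)\psi^\dagger(Je_j),\qquad \mathfrak{sp}=\{A: JA\text{ is symmetric}\}.\tag{3}$$

The operator $\Omega=-\frac12\sum_{ij}J_{ij}\psi_i^\dagger\psi_j^\dagger$ does not depend on the basis. Each $A\in\mathfrak{sp}$ is traceless and satisfies $AJ+JA^T=0$, so that $[\hat A,\Omega]=0$. The algebra $\mathfrak{sp}$ contains all symmetric matrices that anticommute with $J$ and all antisymmetric matrices that commute with $J$.

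## III. Eigenstates and Entanglement

Let us first ask when a product $f\otimes\omega$ can be an eigenstate. We call a nonzero $\omega\in\mathcal F$ **frozen** if $M(x)\omega=\lambda(x)\omega$ for all $x$, with some function $\lambda$.

**Lemma 1.** *The product $f\otimes\omega$ is an eigenstate of energy $E$ if and only if $\omega$ is frozen and*

$$(-\Delta+|\nabla h|^2+\lambda)f=Ef.\tag{4}$$

*Proof.* Sufficiency is immediate. For necessity, normalize $\omega$ and put $\lambda=\langle\omega,M\omega\rangle$. The component of the eigenvalue equation along $\omega$ is (4), and the remainder is $f\,(M-\lambda)\omega=0$. A nonzero solution of a Schrödinger equation with locally bounded potential cannot vanish on an open set [12]. Hence $(M-\lambda)\omega=0$ on a dense set, and by continuity everywhere. ∎

The matrices $M(x)$ are real and symmetric, and they conserve the fermion number. The nonzero components of a frozen vector in the sectors $\mathcal F_p$, and their nonzero real and imaginary parts, are therefore frozen with the same $\lambda$. The empty and the filled states are always frozen. The other sectors are settled by the following theorem.

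**Theorem 1.** *Let $h$ be irreducible and $0<p<d$. Then $\mathcal F_p$ contains a frozen vector if and only if $h$ is exceptional and $p$ is even. In that case $J$ is unique up to sign, and the frozen vectors in $\mathcal F_p$ are the nonzero multiples of $\Omega^{p/2}|0\rangle$.*

Steps 3 and 4 below are modelled on the classical theory of irreducible linear Lie algebras with nonzero prolongation [13], in which matrices of rank one single out the special linear and symplectic algebras. We use the symmetry of the Hessian to give a direct proof, which needs none of those classifications.

*Proof.* If $h$ is exceptional, then $S(x)-2cI\in\mathfrak{sp}$. Thus $\hat S(x)\Omega^k|0\rangle=4ck\,\Omega^k|0\rangle$, and $\Omega^k|0\rangle$ is frozen for $0\le k\le n$.

Conversely, let $\omega\in\mathcal F_p$ be a real frozen unit vector. Define

$$\mathfrak g=\{A:\ \omega\text{ is an eigenvector of both }\hat A\text{ and }\hat A^\dagger\}.$$

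This is a Lie algebra of real matrices, closed under transposition. It contains every $S(x)$, so it has no nontrivial invariant subspace in $\mathbb R^d$.

*Step 1: all modes are equally occupied on average.* Let $\gamma_{ij}=\langle\omega,\psi_i^\dagger\psi_j\omega\rangle$. This is a real symmetric matrix of trace $p$. Since $\omega$ is an eigenvector of the Hermitian operator $\hat S(x)$, we have for every matrix $B$

$$0=\langle\omega,[\hat S(x),\hat B]\omega\rangle=\mathrm{tr}\big(B[\gamma,S(x)]\big).$$

So $\gamma$ commutes with every $S(x)$, and irreducibility gives $\gamma=(p/d)I$. It follows that

$$\hat A\omega=\frac pd(\mathrm{tr}A)\,\omega\quad(A\in\mathfrak g),\qquad \|\psi^\dagger(v)\omega\|^2=\Big(1-\frac pd\Big)|v|^2.\tag{5}$$

We record one consequence:

$$\text{for no unit vector }u\text{ does }\mathfrak g\text{ contain }ua^T\text{ for all }a\perp u.\tag{6}$$

Otherwise $\mathfrak g$ would contain $[ua^T,au^T]=uu^T-aa^T$ for every unit $a\perp u$, and (5) would give $\nu(u)\omega=\nu(a)\omega$. In an orthonormal basis containing $u$, all modes would then be empty or all filled. This contradicts $0<p<d$.

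*Step 2: $\Delta h$ is constant.* Fix $x$ and put $T_v=\sum_iv_i\partial_iS(x)$. These matrices lie in $\mathfrak g$, because $\mathfrak g$ is a linear space containing every Hessian. The symmetry of third derivatives gives $T_vw=T_wv$. With $t=\nabla\Delta h(x)$, Eq. (5) yields

$$\frac pd\,\psi^\dagger(t)\omega=\sum_{ijk}\partial_i\partial_j\partial_kh\;\psi_i^\dagger\psi_j^\dagger\psi_k\,\omega=0.$$

The sum vanishes because $\psi_i^\dagger\psi_j^\dagger$ is antisymmetric. The second relation in (5) now gives $t=0$. Hence $\Delta h$ is constant and every $T_v$ is traceless.

*Step 3: $\mathfrak g$ contains a matrix of rank one.* Since $h$ is not quadratic, we can choose $x$ so that the cubic form $v\cdot T_vv$ is not zero. Following a device from submanifold geometry [14], let $u$ maximize this form on the unit sphere, with maximum $\mu>0$. The first-order condition is $T_uu=\mu u$. For a unit vector $v\perp u$, the second derivative along $u\cos s+v\sin s$ gives

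$$-3\mu+6\,v\cdot T_uv\le0.$$

Thus $\mu$ is the largest eigenvalue of $T_u$, and it is simple.

As $T_u$ is traceless, its smallest eigenvalue $\kappa$ is negative. Let $w\perp u$ be a unit eigenvector for $\kappa$. The map $A\mapsto[T_u,A]$ is diagonalizable and preserves $\mathfrak g$, so $\mathfrak g$ contains each spectral component of $T_w$ under this map.

Let $\Pi_\kappa$ and $\Pi_\mu=uu^T$ be the spectral projectors of $T_u$. The eigenvalue $\kappa-\mu$ of the map arises only from the two extreme eigenvalues of $T_u$. Using $T_wu=T_uw=\kappa w$, the corresponding component is

$$\Pi_\kappa T_w\Pi_\mu=\kappa\,wu^T.$$

Therefore $\mathfrak g$ contains $wu^T$, $uw^T$ and $K=uu^T-ww^T$. For $d=2$ this already contradicts (6), so from now on $d\ge3$.

*Step 4: construction of $J$.* Let $U=\{u,w\}^\perp$. The algebra $\mathfrak g$ is the direct sum of its eigenspaces under $A\mapsto[K,A]$. Their elements have the following forms:

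- eigenvalues $2$ and $-2$: multiples of $uw^T$ and of $wu^T$;
- eigenvalue $1$: $X(a,b)=ua^T+bw^T$, with $a,b\in U$;
- eigenvalue $-1$: the transposes of the elements with eigenvalue $1$;
- eigenvalue $0$: $Z=z_1uu^T+z_2ww^T+Z_0$, with $Z_0$ acting in $U$.

Put $L=\{(a,b):X(a,b)\in\mathfrak g\}$. Direct multiplication gives

$$[wu^T,X(a,b)]^T=X(-b,a),\tag{7}$$

$$[Z,X(a,b)]=X(z_1a-Z_0^Ta,\ Z_0b-z_2b).\tag{8}$$

By (7), the two projections of $L$ to $U$ have the same image $U_1$. By (8), $Z_0U_1\subset U_1$ whenever $Z\in\mathfrak g$. The list above then shows that $\mathrm{span}(u,w)\oplus U_1$ is invariant under $\mathfrak g$. Hence $U_1=U$.

Suppose that $(a,0)\in L$ for a unit vector $a$. For any $a'\in U$ orthogonal to $a$, choose $b'$ with $(a',b')\in L$. Then

$$[ua^T,X(a',b')^T]=-a'a^T,\qquad [ua^T,aa'^T]=ua'^T.$$

The first identity and transposition put $aa'^T$ in $\mathfrak g$, and the second puts $ua'^T$ in $\mathfrak g$. Together with $ua^T$ and $uw^T$, these matrices contradict (6).

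By (7), $L$ also contains no pair $(0,b)$ with $b\ne0$. So $L$ is the graph of a linear map $J:U\to U$, and (7) gives $J^2=-I$.

To see that $J$ is orthogonal, take $a\neq0$ and $b=Ja$. The algebra $\mathfrak g$ contains

$$Z=[X(a,b),X(a,b)^T]=|a|^2uu^T-|b|^2ww^T+bb^T-aa^T.$$

Inserting this $Z$ in (8), we obtain

$$J\big(2|a|^2a-(a\cdot b)b\big)=2|b|^2b-(a\cdot b)a.$$

The left side equals $2|a|^2b+(a\cdot b)a$. The vectors $a$ and $b$ are independent because $J^2=-I$. Hence $a\cdot b=0$ and $|a|=|b|$. Setting $Ju=-w$ and $Jw=u$, we extend $J$ to an orthogonal complex structure on $\mathbb R^d$. In particular $d=2n$.

We claim that $\mathfrak{sp}\subset\mathfrak g$. For $a,a'\in U$, the algebra $\mathfrak g$ contains the matrices $A$ in the first column of the following table.

| $A$ | $JA$ |
|---|---|
| $uw^T$ | $-ww^T$ |
| $wu^T$ | $uu^T$ |
| $K$ | $-wu^T-uw^T$ |
| $X(a,Ja)$ | $-wa^T-aw^T$ |
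| $X(a,Ja)^T$ | $(Ja)u^T+u(Ja)^T$ |
| $[X(a,Ja),X(a',Ja')^T]-(a\cdot a')K$ | $-a(Ja')^T-(Ja')a^T$ |

The second column spans all symmetric matrices, which proves the claim.

*Step 5: the form of $\omega$ and of $h$.* By (5), $\mathfrak{sp}$ annihilates $\omega$. It contains $e_je_j^T-(Je_j)(Je_j)^T$, so each pair of modes $e_j,Je_j$ is either empty or doubly occupied. Thus $p=2k$ and

$$\omega=\sum_{|\mathcal I|=k}c_{\mathcal I}\prod_{j\in \mathcal I}\psi^\dagger(e_j)\psi^\dagger(Je_j)\,|0\rangle,\tag{9}$$

where $\mathcal I\subset\{1,\dots,n\}$. The algebra $\mathfrak{sp}$ also contains the generators of the connected group $U(n)$, and this group contains all permutations of the pairs. So the $c_{\mathcal I}$ are all equal, and $\omega$ is a multiple of $\Omega^k|0\rangle$.

Now write $S(x)=S_++S_-$, where $S_+$ commutes and $S_-$ anticommutes with $J$. Both parts are symmetric, so $S_-\in\mathfrak{sp}$ and $S_+\in\mathfrak g$. Choose the basis $e_j,Je_j$ to diagonalize $S_+$, with eigenvalue $s_j$ on the $j$-th pair. Then $\hat S_+$ multiplies the term $\mathcal I$ of (9) by $2\sum_{j\in \mathcal I}s_j$.

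These sums must all agree. Since $0<k<n$, the $s_j$ are all equal. Hence $S_+=(\Delta h/d)I$, which is constant by Step 2. This is the condition for (2).

It remains to prove uniqueness. Suppose that (2) holds for both $J$ and $J'$. Then $S(x)-(\Delta h/d)I$ anticommutes with both, so $JJ'$ commutes with every $S(x)$ and hence with $T_u$. The eigenvalue $\mu$ of $T_u$ is simple, so $u$ is an eigenvector of $JJ'$. The corresponding eigenspace of $JJ'$ is invariant under every $S(x)$ and is therefore all of $\mathbb R^d$. Thus $J'=\pm J$, and every frozen vector in $\mathcal F_p$ is a multiple of the same $\Omega^{p/2}|0\rangle$. ∎

Let us now drop irreducibility. Write $h=\sum_ah_a$ as a sum of irreducible blocks of dimensions $d_a$. We call a fermionic state **basic** if it is a product over the blocks in which each factor is empty, filled or, for an exceptional block, of the form $\Omega_a^k|0\rangle$. By (5), a basic state with $p_a$ fermions in block $a$ is frozen with

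$$\lambda=\sum_a\Big(\frac{2p_a}{d_a}-1\Big)\Delta h_a.\tag{10}$$

**Theorem 2.** *For any smooth $h$, the unentangled eigenstates of $H$ are exactly the products $f\otimes\omega$ in which $\omega$ is a nonzero linear combination of basic states with the same function (10), and $f$ is a nonzero square-integrable solution of (4).*

*Proof.* Let $\mathcal C(h)$ be the span of the frozen vectors. For a splitting $h=h'+h''$ we have $\mathcal F=\mathcal F'\otimes\mathcal F''$ and $M=M'(x')\otimes1+1\otimes M''(x'')$. We show that $\mathcal C(h)=\mathcal C(h')\otimes\mathcal C(h'')$. The inclusion of the right side in the left is clear.

Let $\omega$ be frozen, and let $R\subset\mathcal F'$ be the smallest subspace with $\omega\in R\otimes\mathcal F''$. The identity

$$(M'(x')\otimes1)\,\omega=\big(\lambda(x',0)-1\otimes M''(0)\big)\omega$$

shows that $M'(x')$ preserves $R$. Subtracting the same identity at $x'=0$ shows that $M'(x')-M'(0)$ acts on $R$ as a scalar. An eigenbasis of $M'(0)$ in $R$ therefore consists of frozen vectors, so $R\subset\mathcal C(h')$. The same argument applies to the second factor, which proves the equality.

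By induction and Theorem 1, the basic states span $\mathcal C(h)$. They are mutually orthogonal, so a combination of them is frozen exactly when all its terms have the same $\lambda$. Lemma 1 completes the proof. ∎

**Corollary.** *Let $h$ be irreducible.*

*(a) If $h$ is not harmonic, every eigenstate of indefinite fermion number is entangled.*

*(b) If $d\ge2$ and $h$ is bounded below, the only unentangled eigenstates are those lying entirely in the sector $p=0$ or entirely in the sector $p=d$.*

*Proof.* Here $\lambda=(2p/d-1)\Delta h$. This function determines $p$ unless $\Delta h\equiv0$, which proves (a).

In case (b), $h$ is not harmonic, since a harmonic function bounded below is constant. If $h$ were exceptional, we would have $\mathrm{Re}\,G\ge-C(1+|z|^2)$. By the Borel–Carathéodory inequality $G$ would then be at most quadratic, contrary to irreducibility. ∎

For $d=1$ a harmonic $h$ is linear and has no normalizable eigenstates, so (a) recovers the result of Ref. [3]. In higher dimensions the hypothesis of (a) is needed. The irreducible harmonic superpotential $h=x_1x_2x_3$ satisfies, by the zero-point energy argument of Ref. [15],

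$$-\Delta+|\nabla h|^2\ \ge\ -\tfrac12\Delta+\tfrac12\sum_i(|x|^2-x_i^2)^{1/2}.$$

The operator on the left therefore has discrete spectrum. Each of its eigenfunctions $f$ gives a product eigenstate $f\otimes(1+\psi_1^\dagger\psi_2^\dagger\psi_3^\dagger)|0\rangle$ of indefinite parity.

The exception in Theorem 1 also occurs. For $G=z_1^3+z_2^3+z_1z_2$ and any $c$, the superpotential (2) is irreducible. The term $|\nabla h|^2$ grows like $|z|^4$ and $\lambda$ is constant, so (4) has infinitely many solutions. Each gives a product eigenstate $f\otimes\Omega|0\rangle$.

## IV. Superselection Rule

We now admit only observables that commute with the fermion number. This is a stronger restriction than the parity rule of Ref. [3]. States of definite fermion number are physical under both rules.

**Theorem 3.** *Let $h$ be irreducible and $d\ge2$. Every energy level $E>0$ contains an entangled eigenstate of definite fermion number. Every such state violates the Clauser–Horne–Shimony–Holt (CHSH) inequality with two bosonic observables and two fermionic observables that conserve the fermion number.*

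*Proof.* The level contains an eigenstate $\Psi$ in some sector $p$. Since

$$\|Q\Psi\|^2+\|Q^\dagger\Psi\|^2=E\|\Psi\|^2>0,$$

it also contains one in an adjacent sector. By Theorem 1, the sectors with frozen vectors are either $0$ and $d$ alone, or the even ones. No two of them are adjacent, so one of the two eigenstates is entangled.

For the second statement we apply the construction of Gisin and Peres [16] inside the sector. Write the normalized state in Schmidt form, $\sum_js_jf_j\otimes\omega_j$, with $\omega_j\in\mathcal F_p$ and $s_1,s_2>0$.

Let $A_0$ and $A_1$ act as $\sigma_3$ and $\sigma_1$ on $\mathrm{span}(f_1,f_2)$. Let $B_\pm$ act as $\cos\theta\,\sigma_3\pm\sin\theta\,\sigma_1$ on $\mathrm{span}(\omega_1,\omega_2)$. Extend all four by the identity on the orthogonal complements. The $B_\pm$ conserve the fermion number. With $q=s_1^2+s_2^2$,

$$\max_\theta\big\langle A_0(B_++B_-)+A_1(B_+-B_-)\big\rangle=2(1-q)+2\sqrt{q^2+4s_1^2s_2^2}>2.\qquad∎$$

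The amount of entanglement can be as large as the sector allows. Take $h=|x|^4$, for which the spectrum is discrete. Signed permutations of the coordinates, acting on both bosons and fermions, commute with $H$. They act irreducibly on $\mathcal F_p$, since sign changes distinguish the occupation basis vectors and permutations connect them.

The invariant states in $L^2\otimes\mathcal F_p$ form an infinite-dimensional space spanned by eigenstates. By Schur's lemma their fermionic density matrix is a multiple of the identity on $\mathcal F_p$. Their entanglement entropy is therefore $\log\binom dp$.

In the same model the entanglement can also be arbitrarily small. For $d=3$ and $l\ge1$, put $\zeta=x_1+ix_2$ and consider the one-fermion wave function

$$g(|x|)\;x\times\nabla\zeta^l=l\,g(|x|)\,\zeta^{l-1}(-ix_3,\ x_3,\ i\zeta).$$

The components of $x\times\nabla\zeta^l$ are harmonic polynomials of degree $l$, and this vector is tangent to spheres. The eigenvalue equation thus reduces to a confining radial equation for $g$. The identity

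$$\int_{-1}^1(1-s^2)^l\,ds=2l\int_{-1}^1s^2(1-s^2)^{l-1}ds$$

gives the squared Schmidt coefficients $l/(l+1)$ and $1/(l+1)$. So Theorem 1 cannot be strengthened to a positive lower bound independent of the energy.

We turn to the Gibbs state $\rho_\beta\propto e^{-\beta H}$, which obeys the superselection rule automatically. A mixed state is separable if it lies in the trace-norm closure of the convex hull of product states, and entangled otherwise. Holevo, Shirokov and Werner [17] proved that a state is separable exactly when it is the average of pure product states over a Borel probability measure.

Let $\mathcal X$ be the space of smooth real functions vanishing outside the unit ball. With uniform convergence of each derivative, it is a complete metrizable space.

**Theorem 4.** *Suppose that $\mathrm{Tr}\,e^{-\beta H}<\infty$ for all $\beta>0$.*

*(a) If $h$ is a sum of functions of one variable in some orthonormal coordinates, $\rho_\beta$ is separable for all $\beta$. For every other $h$, it is entangled for all sufficiently large finite $\beta$.*

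*(b) Let $d\ge2$. For all $b$ in a dense $G_\delta$ subset of $\mathcal X$, the Gibbs state of the superpotential $h+b$ is entangled at every $0<\beta<\infty$. So is its normalized restriction to each sector $0<p<d$.*

*Proof.* Projecting the fermions onto a subspace and normalizing preserves separability. It is therefore enough to find entanglement after such a projection.

(a) In the first case $H$ commutes with all the occupation numbers. Then $\rho_\beta$ is a sum of positive bosonic operators tensored with occupation projectors, so it is separable.

Otherwise some irreducible block has dimension at least two. Project onto the states with one fermion in that block and none elsewhere. This projection commutes with $H$, and its range is orthogonal to every basic state. By Theorem 2, the lowest eigenspace in its range contains no product vector.

We finish with the usual witness argument [18]. The eigenspace is finite dimensional, so the largest squared Schmidt coefficient of its unit vectors has a maximum $q<1$. Every separable state has weight at most $q$ in this eigenspace. The weight of the projected Gibbs state tends to $1$ as $\beta\to\infty$.

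(b) Fix a sector $0<p<d$ and restrict $H$ to it. Let $b$ be any $C^2$ function vanishing outside the unit ball. Adding $b$ to $h$ changes $H$ by a bounded operator that depends continuously on $b$ in the $C^2$ norm. The Gibbs state of the sector is therefore continuous in $(b,\beta)$ in trace norm.

Entangled states form an open set. By compactness, the set $\mathcal O_r$ of those $b$ that give an entangled state for all $\beta\in[1/r,r]$ is open in the $C^2$ norm. By Baire's theorem it suffices to show that $\mathcal O_r\cap\mathcal X$ is dense in $\mathcal X$ for each integer $r\ge1$.

Given $b\in\mathcal X$, take an odd integer $N\ge d+3$ and a smooth cutoff $\eta$ supported in $|x|\le\frac12$ and equal to $1$ near $0$. We claim that for any $\varepsilon\ne0$ the superpotential

$$h_*=h+b+\varepsilon\,\eta(x)|x|^N$$

gives an entangled Gibbs state in the sector at every $\beta$. The claim implies density. Indeed, the last term is small in $C^{N-1}$ for small $\varepsilon$, it is a $C^{N-1}$ limit of its mollifications, $\mathcal O_r$ is open, and $N$ is arbitrarily large.

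We prove the claim by a variant of the range criterion [19]. From now on $H$ and $M$ refer to $h_*$. Let $\mathcal D$ be the intersection of the domains of all powers of $H$. We first show that every product vector in $\mathcal D$ vanishes at $x=0$.

The matrix potential $V=|\nabla h_*|^2+M$ has locally Lipschitz derivatives up to order $N-3$. For $\Psi\in\mathcal D$, the functions $\Psi_k=H^k\Psi$ satisfy $\Delta\Psi_k=V\Psi_k-\Psi_{k+1}$. Applying the interior $L^q$ estimates and then the Schauder estimates [20] to all these equations together gives $\Psi_k\in C^{N-1}$ for every $k$.

Suppose that $\Psi=f\otimes\omega\in\mathcal D$ and $f(0)\neq0$. Let $P$ project orthogonally to $\omega$. Since $PH\Psi=f\,PM\omega$, the function $PM(x)\omega$ is $C^{N-1}$ near $0$. Along the line $x=sv$ with $|v|=1$, it equals, for small $s$, a smooth function plus

$$2\varepsilon N(N-2)\,|s|^{N-2}\,P\nu(v)\omega.$$

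As $N$ is odd, this forces $P\nu(v)\omega=0$. So $\omega$ is an eigenvector of every $\nu(v)$, with eigenvalue $0$ or $1$. The unit sphere is connected, so this eigenvalue does not depend on $v$. Then $p=0$ or $p=d$, a contradiction.

Now suppose that the Gibbs state of the sector is separable, $\rho=\int|\Psi\rangle\langle\Psi|\,d\pi$, with $\pi$ supported on product vectors. All its energy moments are finite. Hence $\pi$-almost every $\Psi$ lies in $\mathcal D$ and vanishes at $0$.

Let $m$ be the least integer greater than $d/4$. Since $2m-2\le N-3$, the domain of $H^m$ contains all smooth compactly supported functions and consists of functions locally in the Sobolev space $W^{2m,2}$. For a fixed unit vector $\omega_0\in\mathcal F_p$, the functional $\Psi\mapsto\langle\omega_0,\Psi(0)\rangle$ is therefore nonzero and bounded in the graph norm of $H^m$. It equals $\langle\Phi,(H+1)^m\Psi\rangle$ for some $\Phi\ne0$. Consequently

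$$0=\int\big|\langle\omega_0,\Psi(0)\rangle\big|^2d\pi=\big\langle\Phi,(H+1)^{2m}\rho\,\Phi\big\rangle>0,$$

because $(H+1)^{2m}\rho$ is bounded and has only strictly positive eigenvalues. This contradiction proves the claim. Intersecting over $r$ and $p$ gives (b). ∎

## V. Conclusions

The closest earlier result is that of Ref. [3], which is contained in the case $d=1$ of Theorem 2. Laba and Tkachuk computed the concurrence of those states [6] and the entanglement entropy of the generalized Dirac oscillator [7]. Chatterjee and Yu related the concurrence of supermultiplets to modular conjugation [21]. Entanglement generated by finite supersymmetry transformations was studied in Ref. [22], and dualities for Gaussian states of quadratic supersymmetric Hamiltonians were found in Ref. [23].

Several ingredients used here are known. The expectation behind Lemma 1, that eigenstates are entangled when there is no good spin quantum number, is stated for example in Ref. [24]. For $c=0$ the operator $\Omega$ belongs to the familiar Lefschetz symmetry of the Wess–Zumino model [11]. Clifton and Halvorson showed that generic density matrices in infinite dimensions are entangled [25], although this does not decide the question for the much smaller family of Gibbs states.

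What we add is the complete list of product eigenstates for arbitrary dimension and superpotential. Apart from empty and filled blocks, they arise only from the Kähler structure in (2). As a result, entangled physical states occur at every positive energy level of every irreducible model with $d\ge2$, and no odd observable has to be introduced.

Theorem 4(b) is a generic statement. We have not determined whether the Gibbs state of every irreducible polynomial superpotential with $d\ge2$ stays entangled at all temperatures.
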